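\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[The even discrete horospherical $p$-Minkowski problem]{A fixed point proof for the even discrete horospherical $p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wan and Xu \cite{LWX} proved that, for each real $p$, every even discrete measure on the unit sphere is proportional to the horospherical $p$-surface area measure of an origin-symmetric h-convex polytope in hyperbolic space. We deduce their theorem, for all $p$ at once, from Brouwer's fixed point theorem on a cube and one elementary lemma on facet areas.
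\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Minkowski \cite{Min} determined which finite systems of directions and positive numbers occur as the facet normals and facet areas of a convex polytope in $\R^{n+1}$. Weighting each area by a power of the support function leads to the discrete case of Lutwak's $L_p$ Minkowski problem \cite{Lut}; see \cite{HLYZ} for $p>1$ and \cite{Shan} for recent work on $p<0$.

In hyperbolic space $\Hn$ there is a parallel theory, in which horo-balls replace half-spaces and horospherical convexity (h-convexity) replaces convexity. Li and Xu \cite{LX} defined the horospherical $p$-surface area measure $S_p$ of a smooth uniformly h-convex domain, and showed that every smooth positive even density is attained up to a constant factor. Chen \cite{Chen} removed that factor for $-n\le p<n$. Li, Wan and Xu \cite{LWX} then posed the version for polytopes. The terms in it are defined in Section \ref{sec:2}.

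\begin{prob}[\textbf{Discrete horospherical $p$-Minkowski problem}]\label{prob}
Which discrete measures on $\Sn$ are proportional to $S_p(P,\cdot)$ for some h-convex polytope $P\subset\Hn$?
\end{prob}

Their main theorem answers Problem \ref{prob} for even measures. Our purpose is to give a short proof of it.

\begin{thm}[{\cite[Theorem 1.1]{LWX}}]\label{main}
For every $p\in\R$ and every even discrete measure $\mu$ on $\Sn$, there are an origin-symmetric h-convex polytope $P\subset\Hn$ and a number $\lambda>0$ with $S_p(P,\cdot)=\lambda\mu$.
\end{thm}

The only earlier proof we know is the variational one in \cite{LWX}. It develops a selection theorem in the Hausdorff metric, differentiates the volume by means of a local Steiner formula and the weak continuity of curvature measures, and bounds h-convex bodies in terms of their volume. It then solves one optimization problem for $p\ge0$ and another for $p<0$.

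None of these steps occurs in our proof, which does not use the volume at all. We move each pair of opposite horospheres outward by its share of the suitably weighted boundary area, and then move all the horospheres inward by a common distance. A horosphere that lies much farther from the origin than another one carries no facet, so it is not moved outward. For this reason the procedure maps a cube of parameters into itself. At a fixed point all the shares are equal, and this is the required equation. Apart from calculus, we use only Brouwer's theorem: \emph{a continuous map of a product of finitely many compact intervals into itself has a fixed point.}

Topological methods have a long history in this subject. Alexandrov \cite{Ale} derived Minkowski's existence theorem from uniqueness and his mapping lemma. Degree theory is used by Chen \cite{Chen} for the smooth horospherical problem and by Monahan \cite{Mon} for the discrete dual Minkowski problem, while Shan \cite{Shan} combines homology with a variational argument. The device of adding nonnegative increments and renormalizing, so that fixed points are equilibria, is familiar from Nash \cite{Nash}. Part (iii) of Lemma \ref{lem} is a discrete form of a known oscillation bound for symmetric h-convex bodies, due to Li and Xu \cite{LX}; see also \cite[Lemma 2.1]{Chen}. Our contribution is the observation that this bound produces an invariant cube, which makes the variational theory unnecessary.

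Section \ref{sec:2} fixes the notation, and Section \ref{sec:3} contains the lemma on facet areas. In Section \ref{sec:4} we prove Theorem \ref{main}. We then show, as a supplement, that the same map allows one to prescribe the volume of $P$ or, if $p<n$, to take $\lambda=1$.

\section{Preliminaries}\label{sec:2}

Our conventions are those of \cite{LWX}. Let $n\ge1$ and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product. We use the hyperboloid
\[
\Hn=\{X=(\x,x_{n+2})\in\R^{n+1}\times\R:\ |\x|^2-x_{n+2}^2=-1,\ x_{n+2}>0\}
\]
with the metric induced by $|d\x|^2-dx_{n+2}^2$. Its origin is $O=(\mathbf 0,1)$. A set is \emph{origin-symmetric} if it is invariant under the isometry $(\x,x_{n+2})\mapsto(-\x,x_{n+2})$. For $\e\in\Sn$ and $t\in\R$, put
\[
\ell_\e(X)=x_{n+2}-\langle\x,\e\rangle,\qquad
H_\e(t)=\{\ell_\e=e^t\},\qquad
\overline B_\e(t)=\{\ell_\e\le e^t\}.
\]
These two subsets of $\Hn$ are a \emph{horosphere} and the closed \emph{horo-ball} that it bounds.

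An \emph{h-convex polytope} is a compact set with nonempty interior of the form $P=\bigcap_{i=1}^N\overline B_{\e_i}(t_i)$, where the $\e_i$ are distinct. Its \emph{horospherical support function} is $u(P,\e)=\max_P\log\ell_\e$. The set $F_i=P\cap H_{\e_i}(t_i)$ is a \emph{facet} if it is $n$-dimensional, that is, if its area $|F_i|$ is positive. In that case $u(P,\e_i)=t_i$. When $O$ is an interior point of $P$, the \emph{horospherical $p$-surface area measure} of $P$ is
\begin{equation}\label{Sp}
S_p(P,\cdot)=\sum_{i=1}^N e^{-pu(P,\e_i)}|F_i|\,\delta_{\e_i}
=\sum_{i=1}^N e^{-pt_i}|F_i|\,\delta_{\e_i}.
\end{equation}

We need the standard flat coordinates on a horosphere. The solutions of $\ell_\e=e^t$ in $\R^{n+1}\times\R$ are the points $(\y+\alpha\e,\,e^t+\alpha)$ with $\y\in\e^\perp$ and $\alpha\in\R$. Such a point lies in $\Hn$ exactly when
\[
\alpha=\frac{|\y|^2+1-e^{2t}}{2e^t},
\]
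and we then denote it by $X_t(\y)$. The induced metric is $|d\y|^2+d\alpha^2-d\alpha^2=|d\y|^2$. Hence $X_t$ is an isometry from the Euclidean space $\e^\perp$ onto $H_\e(t)$. For any $\e'\in\Sn$,
\begin{equation}\label{quad}
\ell_{\e'}(X_t(\y))=e^t-\langle\y,\e'\rangle+\bigl(1-\langle\e,\e'\rangle\bigr)\frac{|\y|^2+1-e^{2t}}{2e^t}.
\end{equation}

\section{A lemma on facet areas}\label{sec:3}

Fix $2m$ distinct points $\pm\e_1,\dots,\pm\e_m$ of $\Sn$, where $m\ge1$. For $s\in(0,\infty)^m$, write $\min s=\min_j s_j$ and set
\begin{equation}\label{Ps}
\begin{split}
P(s)&=\bigcap_{j=1}^m\bigl(\overline B_{\e_j}(s_j)\cap\overline B_{-\e_j}(s_j)\bigr)\\
&=\bigl\{X\in\Hn:\ x_{n+2}+|\langle\x,\e_j\rangle|\le e^{s_j}\text{ for all }j\bigr\}.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{bound}
|\x|<x_{n+2}\le e^{\min s}\qquad\text{on }P(s).
\end{equation}
So $P(s)$ is compact. All the inequalities in \eqref{Ps} are strict at $O$, and therefore $P(s)$ is an origin-symmetric h-convex polytope with $O$ in its interior.

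Let $A_i(s)$ be the area of $P(s)\cap H_{\e_i}(s_i)$. By symmetry it is also the area of $P(s)\cap H_{-\e_i}(s_i)$.

\begin{lem}\label{lem}
For each $i$, the function $A_i$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item It is continuous on $(0,\infty)^m$.
\item If $s_i=\min s$, then $A_i(s)>0$.
\item If $s_i\ge\min s+1$, then $A_i(s)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the flat coordinates with $\e=\e_i$ and $t=s_i$. Then $A_i(s)$ is the Lebesgue measure of the set $D(s)\subset\e_i^\perp$ defined by the $2m-1$ inequalities
\begin{equation}\label{ineq}
\ell_{\e'}(X_{s_i}(\y))\le e^{s_j},\qquad 1\le j\le m,\quad \e'\in\{\e_j,-\e_j\}\setminus\{\e_i\}.
\end{equation}
In each of them $1-\langle\e_i,\e'\rangle>0$. By \eqref{quad}, the left side is thus a nonconstant polynomial in $\y$ whose coefficients depend continuously on $s$.

(i) Let $s^{(k)}\to s$. For almost every $\y$, none of the inequalities \eqref{ineq} is an equality at $s$. At such $\y$ the indicator function of $D(s^{(k)})$ converges to that of $D(s)$. These sets are uniformly bounded, by \eqref{bound} and $|\y|\le|\x|$. Dominated convergence gives $A_i(s^{(k)})\to A_i(s)$.

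(ii) Since $s_i>0$, formula \eqref{quad} gives $\ell_{\e'}(X_{s_i}(\mathbf 0))<e^{s_i}\le e^{s_j}$. All the inequalities \eqref{ineq} are therefore strict at $\y=\mathbf 0$, and $D(s)$ contains a neighborhood of $\mathbf 0$.

(iii) By \eqref{bound}, we have $\ell_{\e_i}<2e^{\min s}<e^{s_i}$ on $P(s)$. Hence $P(s)$ does not meet $H_{\e_i}(s_i)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:4}

\subsection{The proof for all real $p$}\label{sec:4.1}

An even discrete measure has the form
\[
\mu=\sum_{i=1}^m a_i(\delta_{\e_i}+\delta_{-\e_i}),
\]
with $m\ge1$, all $a_i>0$, and the points $\pm\e_i$ distinct. For $s\in(0,\infty)^m$, put
\[
w_i(s)=\frac{e^{-ps_i}A_i(s)}{a_i},\qquad
q_i(s)=\frac{w_i(s)}{w_1(s)+\dots+w_m(s)}.
\]
By Lemma \ref{lem}(i) and (ii), each $q_i$ is a well-defined continuous function with values in $[0,1]$. Fix any $r>0$, and define a continuous map $T$ on the cube $Q=[r,r+2]^m$ by
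\begin{equation}\label{T}
T_i(s)=r+s_i+q_i(s)-\min_{j}\bigl(s_j+q_j(s)\bigr),\qquad 1\le i\le m.
\end{equation}

We claim that $T(Q)\subset Q$. For $s\in Q$ we have
\[
0\le T_i(s)-r\le (s_i-\min s)+q_i(s).
\]
If $q_i(s)=0$, the right side is at most $2$ because $s\in Q$. If $q_i(s)>0$, then $s_i-\min s<1$ by Lemma \ref{lem}(iii), and the right side is again at most $2$. This proves the claim.

By Brouwer's theorem, $T(s)=s$ for some $s\in Q$. Equation \eqref{T} then says that $q_i(s)$ does not depend on $i$. So $w_1(s),\dots,w_m(s)$ have a common value $\lambda$, which is positive because their sum is. By \eqref{Sp},
\[
S_p(P(s),\cdot)=\sum_{i=1}^m e^{-ps_i}A_i(s)\,(\delta_{\e_i}+\delta_{-\e_i})=\lambda\mu .
\]
Theorem \ref{main} is proved. \qed

\subsection{Further discussion}\label{sec:4.2}

The argument also controls the size of the solution. A fixed point of \eqref{T} satisfies $\min s=r$. Let $\hat B_\rho$ be the closed geodesic ball of radius $\rho$ about $O$. Since $\max_{\hat B_\rho}\ell_\e=\cosh\rho+\sinh\rho=e^\rho$, the largest such ball in $P(s)$ has radius $\min s$. Thus the distance from $O$ to $\partial P$ can be prescribed in Theorem \ref{main}.

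Letting $r$ vary gives other normalizations. For $p<0$, part (i) below also follows from the proof in \cite{LWX}. Part (ii) is a discrete counterpart of the theorem of Chen \cite{Chen}. We write $V$ for hyperbolic volume and $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{prop}\label{prop}
In Theorem \ref{main} one may impose either of the following conditions:
\begin{enumerate}[\upshape(i)]
\item $V(P)=V_0$, for any given $V_0>0$;
\item $\lambda=1$, provided that $p<n$.
\end{enumerate}
\end{prop}

\begin{proof}
In the two cases put, respectively,
\[
G(s)=V(P(s))-V_0,\qquad G(s)=2\sum_{i=1}^m e^{-ps_i}A_i(s)-\mu(\Sn).
\]
We need a solution $P(s)$ with $G(s)=0$. The first function is continuous by \eqref{bound} and dominated convergence, since horospheres have volume zero. The second is continuous by Lemma \ref{lem}(i).

If $\min s=r$, then
\[
\hat B_r\subset P(s)\subset\{x_{n+2}\le e^r\},\qquad
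|\Sn|\sinh^n r\le 2\sum_{i=1}^m A_i(s)\le 2m\,\omega_n(e^{2r}-1)^{n/2}.
\]
The lower bound for the area holds because radial projection maps $\partial P(s)$ onto $\partial\hat B_r$ and does not increase area. The upper bound holds because $|\y|^2\le|\x|^2\le e^{2r}-1$ on each facet. Moreover, by Lemma \ref{lem}(iii), $e^{-pr-|p|}\le e^{-ps_i}\le e^{-pr+|p|}$ whenever $A_i(s)>0$. In both cases we can therefore choose $0<r_0<r_1$ such that
\begin{equation}\label{sign}
G(s)<0\ \text{ if }\min s=r_0,\qquad G(s)>0\ \text{ if }\min s=r_1.
\end{equation}

Write $T^r$ for the map \eqref{T}, let $\mathbf 1=(1,\dots,1)$, and let $\pi:\R\to[r_0,r_1]$ be the nearest point map. Then
\[
(v,r)\longmapsto\bigl(T^r(s)-r\mathbf 1,\ \pi(r-G(s))\bigr),\qquad s=v+r\mathbf 1,
\]
maps $[0,2]^m\times[r_0,r_1]$ continuously into itself, so it has a fixed point. There $T^r(s)=s$, so $P(s)$ is a solution and $\min s=r$. The equation $\pi(r-G(s))=r$ forces $r=r_0$ if $G(s)>0$, and $r=r_1$ if $G(s)<0$. Both alternatives contradict \eqref{sign}. Hence $G(s)=0$.
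\end{proof}

The restriction $p<n$ in (ii) cannot be dropped. Taking $\e'=-\e$ in \eqref{quad} shows that a facet $P\cap H_\e(t)$ of an origin-symmetric h-convex polytope lies in the ball $|\y|^2\le e^{2t}-1$. So for $p\ge n$, every atom of $S_p(P,\cdot)$ has mass less than $\omega_n$.

\end{document}
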